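# The Bass delooping factors through spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück and Steimle attach to a spectrum-valued functor $E$ on additive categories a Bass delooping $E[\infty]$. They show that it satisfies the Bass–Heller–Swan theorem if $E$ does so in all high degrees and has natural retractions in every degree. We prove, with no hypothesis on $E$, that $E[\infty]$ depends functorially only on the pointed spaces $\Omega^\infty E$, and only on their arbitrarily highly connected covers. The retractions turn out to be unnecessary, and the delooping theorem extends to functors with values in pointed spaces. We determine exactly in which degrees injectivity and surjectivity of the Bass–Heller–Swan map must be assumed. We also identify the Lück–Steimle Nil-spectrum with Schlichting's.

## 1. Introduction

### Notation

Let $X$ be a functor from additive categories to pointed spaces or to spectra. All such functors are assumed to invert equivalences of categories. Put
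$$ZX(A)=X(A[t,t^{-1}]),\qquad Z_+X(A)=X(A[t]),\qquad Z_-X(A)=X(A[t^{-1}]).$$
For a functor $H$ with values in abelian groups, let $PH$ be the pushout of the split injections $Z_+H\leftarrow H\to Z_-H$. Thus $PH\cong H\oplus N_+H\oplus N_-H$, where $N_\pm H=Z_\pm H/H$. Bass's contraction of $H$ is
$$\ell H=\operatorname{coker}(PH\to ZH).$$
The automorphism $t$ gives a map $\beta\colon\pi_{n-1}X\to Z\pi_nX$, recalled in §2. It defines the **Bass–Heller–Swan map**
$$h_n(X)\colon\ \pi_{n-1}X\oplus P\pi_nX\longrightarrow Z\pi_nX .$$
Here $n\in\mathbb Z$ for spectra and $n\ge3$ for spaces. "Injective" and "surjective" always mean at every $A$. A spectrum-valued functor is **$\infty$-contracted** if every $h_n$ is bijective.

### Previous results

Following Bass [Ba] and Thomason–Trobaugh [TT, §6], Lück and Steimle construct a map $d\colon E\to E[\infty]$ for spectrum-valued $E$. For connective $K$-theory the target is non-connective $K$-theory. Their main theorem reads as follows, with $r=-c$ in their notation.

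**Theorem** ([LS, Theorem 3.4]). *Suppose that*

1. *for every $n\in\mathbb Z$ the map $P\pi_nE\to Z\pi_nE$ has a natural retraction, and*
2. *$h_n(E)$ is bijective for all $n>r$.*

*Then $E[\infty]$ is $\infty$-contracted and $\pi_i(d)$ is bijective for $i\ge r$.*

Their Remark 3.5, "Retraction needed in all degrees", explains why their induction needs all of condition 1. Their Remark 3.8 gives a universal property in the homotopy category under the same hypotheses.

The other general delooping theorems known to me are the following.

- Blumberg–Mandell [BM, §9] deloop spectrum-valued functors on rings equipped with the Bass exact sequences.
- Robalo [Ro] and Cisinski–Khan [CK, §4] show that connective-spectrum-valued invariants of dg-categories, respectively stable $\infty$-categories, have unique deloopings, assuming descent or localization. See also [Ci, §2].
- Annala–Iwasa [AI] prove the closest unstable result: "fundamental" $\mathbb P^1$-spectra of Zariski sheaves of spaces deloop uniquely. Their input is a whole $\mathbb P^1$-spectrum, and being fundamental is a retraction condition on that spectrum.

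### New results

The results below need no retractions, descent or additivity. Theorems A–C hold on any category $\mathcal C$ with polynomial extensions in the sense of §2. This includes additive categories, diagrams of them, and stable $\infty$-categories.

**Theorem A.** *There are a functor*
$$\Phi\colon \operatorname{Fun}(\mathcal C,\mathcal S_*)\to\operatorname{Fun}(\mathcal C,\mathrm{Sp})$$
*and a natural map $\eta\colon\Omega X\to\Omega\Omega^\infty\Phi X$ with the following properties.*

1. *For every $E$ there is a natural equivalence $\Phi\Omega^\infty E\simeq E[\infty]$. It identifies $\eta$ with $\Omega\Omega^\infty d$.*
2. *$\Phi$ preserves finite limits.*
3. *$\Phi$ inverts every map that is bijective on $\pi_n$ for infinitely many $n>0$.*

For spectrum-valued $E$ we also write $\Phi E$ for $E[\infty]$. The maps $\eta$ and $d$ give **comparison maps** $\pi_iX\to\pi_i\Phi X$, for $i\ge2$ in the case of spaces and for all $i$ in the case of spectra.

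**Theorem B.** *Let $X$ take values in pointed spaces or spectra. Suppose that $h_n(X)$ is injective for infinitely many $n>0$, and surjective for infinitely many, possibly different, $n>0$. Then $\Phi X$ is $\infty$-contracted, and for every $i\in\mathbb Z$*
$$\pi_i\Phi X\cong\operatorname*{colim}_m\ \ell^m\pi_{i+m}X,\tag{1}$$
*with transition maps induced by $\beta$.*

*If $X=E$ is spectrum-valued, then for every $\infty$-contracted $F$ the map of mapping spectra $d^*\colon\operatorname{map}(E[\infty],F)\to\operatorname{map}(E,F)$ is an equivalence.*

**Theorem C.** *Let $X$ be spectrum-valued and $r\in\mathbb Z$, or space-valued and $r\ge 2$. The following are equivalent.*

- *(a) $h_n(X)$ is bijective for all $n>r$.*
- *(b) $\Phi X$ is $\infty$-contracted, and the comparison map $\pi_iX\to\pi_i\Phi X$ is bijective for all $i\ge r$.*

*If $X$ is space-valued and these conditions hold, then*
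$$\Omega\tau_{\ge r}X\simeq\Omega\Omega^\infty\tau_{\ge r}\Phi X,$$
*and up to equivalence $\Phi X$ is the only $\infty$-contracted functor with this property. If moreover $\tau_{\ge r}X$ has a unital multiplication in the homotopy category of functors, then $\tau_{\ge r}X\simeq\Omega^\infty\tau_{\ge r}\Phi X$. These are equivalences of functors to pointed spaces.*

So condition 2 of Lück–Steimle alone is necessary and sufficient for their conclusion. For H-spaces, it also produces the infinite loop structure that they take as input.

The hypothesis on degrees in Theorem B is optimal.

**Theorem D.** *For subsets $I,J\subseteq\mathbb Z$ the following are equivalent.*

- *(a) Whenever $E$ is a spectrum-valued functor on additive categories with $h_n(E)$ injective for $n\in I$ and surjective for $n\in J$, the functor $E[\infty]$ is $\infty$-contracted.*
- *(b) Both $I$ and $J$ are unbounded above.*

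Finally we settle a comparison left open in the last remark of [LS, §6].

**Theorem E.** *For an additive category $A$ with an automorphism $\alpha$, the spectrum $\mathbf K^\infty_{\mathrm{Nil}}(A,\alpha)$ of [LS] is naturally equivalent to Schlichting's non-connective $K$-theory of the exact category $\mathrm{Nil}(A,\alpha)$.*

The idea of recovering a telescope of spectra from spaces comes from the Bousfield–Kuhn functor in chromatic homotopy theory [Ku, Bo]. It does not apply directly, because the Bass construction uses cofibres and $\Omega^\infty$ does not preserve them. We therefore first form a larger telescope that uses no cofibres, and take the cofibres afterwards (§3).

## 2. Setting

We work with $\infty$-categories, enlarging the universe so that $\mathcal C$ is small.

### Polynomial extensions

Let $\mathcal M$ be the $(2,1)$-category whose objects are the monoids $M\cong\mathbb N^a\times\mathbb Z^b$, regarded as one-object categories. Its morphisms are functors and its 2-morphisms are natural isomorphisms. It is symmetric monoidal under the product.

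A **category with polynomial extensions** is an $\infty$-category $\mathcal C$ with an action of $\mathcal M$, written $(A,M)\mapsto A[M]$. The main example is the $(2,1)$-category of additive categories. There $A[M]$ has the objects of $A$ and the morphism groups $A(-,-)\otimes\mathbb Z[M]$. This $(2,1)$-category is the $\infty$-categorical localization of the ordinary category of additive categories at the equivalences [BEKW]. Hence every functor that inverts equivalences is defined on it.

The category $\mathcal M$ acts on functors out of $\mathcal C$. The monoids $\mathbb Z$ and $\pm\mathbb N$ act as $Z$ and $Z_\pm$. The maps $X\to Z_\pm X$ are split by $\pm\mathbb N\to0$.

### The map β

Since $\operatorname{Map}_{\mathcal M}(0,\mathbb Z)\simeq S^1$, there is a map
$$a\colon X\wedge S^1_+\to ZX,$$
natural in $X$. Using $S^1\wedge S^1_+\simeq S^1\vee S^2$, fix a section
$$\sigma\colon S^1\wedge S^1\to S^1\wedge S^1_+$$
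of the collapse map. Its composite with the projection to $S^1\wedge S^0$ is null. For $j\ge1$ and $x\colon S^j\to X(A)$, put
$$\beta(x)=a\circ(x\wedge S^1_+)\circ(S^{j-1}\wedge\sigma).$$
For spectra the same formula makes sense for all $j\in\mathbb Z$.

For space-valued $X$, the composite
$$b_X\colon\ \Omega X\xrightarrow{\,a\,}\operatorname{Map}_*(S^1\wedge S^1_+,ZX)\xrightarrow{\sigma^*}\operatorname{Map}_*(S^1\wedge S^1,ZX)=\Omega Z(\Omega X)\tag{2}$$
induces $\beta$ on $\pi_jX$ for $j\ge2$, up to an orientation sign. In particular $\beta$ is additive in these degrees. Such signs affect neither injectivity, nor surjectivity, nor the isomorphism type of a sequential colimit.

The maps $h_n$ are natural in $X$ and commute with filtered colimits. The definitions and the symmetry of $\mathcal M$ give isomorphisms of arrows
$$h_n(\Omega X)\cong h_{n+1}(X),\qquad h_n(ZX)\cong Zh_n(X),\qquad h_n(\Omega^\infty E)\cong h_n(E).\tag{3}$$

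### Operators

Let $\mathcal O=\operatorname{Fun}(\mathcal M^{op},\mathrm{Sp})$ with Day convolution. It is the free presentably symmetric monoidal stable $\infty$-category on $\mathcal M$ [HA, §§4.8.1–4.8.2]. So the action of $\mathcal M$ on $\operatorname{Fun}(\mathcal C,\mathrm{Sp})$ extends to an action of $\mathcal O$ that preserves colimits in each variable. We write tensor products and the action by juxtaposition. Any two objects of $\mathcal O$ commute.

Regard $Z$ and $Z_\pm$ as objects of $\mathcal O$, and put
$$P=Z_+\sqcup_{1}Z_-,\qquad U=\Sigma^{-1}Z,\qquad T=\Sigma^{-1}\operatorname{cofib}(P\to Z).$$
Let $q\colon U\to T$ be the projection. The map $a$ and the desuspension of $\sigma$ give $\beta\colon1\to U$. Put
$$s=q\beta\colon 1\to T,\qquad C=\operatorname{cofib}(s),\qquad T^\infty=\operatorname{colim}\bigl(1\xrightarrow{s}T\xrightarrow{Ts}T^2\xrightarrow{T^2s}\cdots\bigr).$$
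Define $E[\infty]=T^\infty E$, with its canonical map $d\colon E\to E[\infty]$.

**Lemma 2.1.** *The maps $h_n(E)$ are all bijective at $A$ if and only if $(CE)(A)=0$. If $F$ is $\infty$-contracted, then so is $OF$ for every $O\in\mathcal O$, the map $d_F$ is an equivalence, and $q^{\otimes m}$ induces isomorphisms*
$$\ell^m\pi_{i+m}F\cong\pi_iT^mF .$$

*Proof.* Since $1\to Z_\pm$ splits, $\pi_nPE=P\pi_nE$. Thus $h_n(E)$ is $\pi_n$ of $\Sigma E\oplus PE\to ZE$, and the cofibre of this map is $\Sigma CE$. This proves the first assertion.

If $CF=0$, then $COF\simeq OCF=0$. Also each $T^ns$ is an equivalence on $F$, so $d_F$ is one. Finally, $P\pi_*F\to Z\pi_*F$ is injective, so $q$ induces $\ell\pi_{i+1}F\cong\pi_iTF$. Iterate, using that $TF$ is $\infty$-contracted. ∎

**Lemma 2.2.** *For a functor satisfying [LS, Condition 1.1], the maps $h_n$ and $d\colon E\to E[\infty]$ agree up to equivalence with those of [LS].*

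*Proof.* Let $\mathcal I$ be the contractible groupoid with two objects. The condition supplies a natural homotopy $u$ between the two maps $E\to E(-\times\mathcal I)$. It implies that $E$ inverts equivalences [LS, Lemma 1.2]. The isomorphism between the two inclusions $A\to A\times\mathcal I$ supplies a canonical such homotopy, and this one gives our map $a$.

Since $E\to E(-\times\mathcal I)$ is an equivalence, $u$ differs from the canonical homotopy by a loop in $\operatorname{Map}(E,E)$. So the two resulting maps $\Sigma E\to ZE$ differ by a map that factors through $E\to ZE$. This changes $h_n$ by an automorphism of its source, and it does not change the homotopy class of $s_E$.

The functor called $\Omega\mathbf LE$ in [LS] is $TE$. Applying the previous paragraph at each stage identifies their tower with $E\to TE\to T^2E\to\cdots$, with maps $sT^n$. Reversing the order of the factors of each $T^n$ identifies this tower with ours. Homotopy commutative squares suffice here, since the diagrams are sequences. ∎

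## 3. Two telescopes

A **pair** is a spectrum-valued functor $Y$ together with a map $b\colon Y\to UY$. It is essential that $b$ need not be $\beta$. Pairs form a stable $\infty$-category, the lax equalizer of the identity and $U$, in which colimits are computed on the underlying functors.

Define two exact functors from pairs to $\operatorname{Fun}(\mathcal C,\mathrm{Sp})$:
$$G(Y)=\operatorname{colim}\bigl(Y\xrightarrow{b}UY\xrightarrow{Ub}U^2Y\to\cdots\bigr),$$
$$B(Y)=\operatorname{colim}\bigl(Y\xrightarrow{qb}TY\xrightarrow{T(qb)}T^2Y\to\cdots\bigr).$$
Then $B(E,\beta)=E[\infty]$.

**Lemma 3.1.** *Let $O\in\mathcal O$. If $OG(Y)=0$, then $OB(Y)=0$. In particular:*

1. *$B$ inverts every map of pairs that $G$ inverts;*
2. *if $G(Y)$ is $\infty$-contracted, so is $B(Y)$.*

*Proof.* For $0\le m\le n$ put
$$Y_{m,n}=T^mU^{n-m}Y.$$
Applying $b$ to $Y$ gives $Y_{m,n}\to Y_{m,n+1}$. For $m<n$, applying $q$ to the leftmost $U$ gives $Y_{m,n}\to Y_{m+1,n}$. The resulting squares commute up to homotopy, by naturality of $q$. Hence the functors $\pi_i(OY_{m,n})$ form a diagram over the directed poset $\{(m,n):m\le n\}$.

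We compute its colimit in two ways. The diagonal is cofinal, and $Y_{n,n}\to Y_{n+1,n+1}$ is $T^n(qb)$. On the other hand, for fixed $m$ we have $\operatorname{colim}_nY_{m,n}=T^mG(Y)$. Therefore
$$\pi_i\,OB(Y)\cong\operatorname*{colim}_{m\le n}\pi_i\,OY_{m,n}\cong\operatorname*{colim}_m\pi_i\,OT^mG(Y).\tag{4}$$
Since $OT^m\simeq T^mO$, the first assertion follows.

For assertion 1, take $O=1$ and let $Y$ be the cofibre of the map. For assertion 2, take $O=C$. ∎

An **unstable pair** is a functor $W\colon\mathcal C\to\mathcal S_*$ together with a map $b\colon W\to\Omega ZW$. The adjoint $\Sigma W\to ZW$ makes $\Sigma^\infty W$ a pair.

By definition, $G(\Sigma^\infty W)=\operatorname{colim}_k\Sigma^{-k}\Sigma^\infty Z^kW$ is the spectrum associated with the prespectrum $(W,ZW,Z^2W,\dots)$. Hence for $j\ge0$ there are natural equivalences of functors on $\mathcal C$
$$\Omega^\infty\Sigma^jG(\Sigma^\infty W)\simeq\operatorname*{colim}_{k\ge j}\Omega^{k-j}Z^kW.\tag{5}$$
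In particular, for all $i\in\mathbb Z$,
$$\pi_iG(\Sigma^\infty W)\cong\operatorname*{colim}_kZ^k\pi_{i+k}W.\tag{6}$$

**Lemma 3.2.** *For every pair $Y$, the counit induces an equivalence $B(\Sigma^\infty\Omega^\infty Y)\to B(Y)$.*

*Proof.* The map $\Omega^\infty b$ makes $\Omega^\infty Y$ an unstable pair. By naturality, the counit is a map of pairs. By (6) and the triangle identity, the map it induces on $\pi_iG$ is the canonical map
$$\operatorname*{colim}_kZ^k\pi_{i+k}\Omega^\infty Y\to\operatorname*{colim}_kZ^k\pi_{i+k}Y.$$
This is bijective. Apply Lemma 3.1. ∎

**Proposition 3.3.** *Let $(W,b)$ be an unstable pair. Suppose that $h_n(W)$ is injective for infinitely many $n$ and surjective for infinitely many $n$. Then $B(\Sigma^\infty W)$ is $\infty$-contracted, and*
$$\pi_iB(\Sigma^\infty W)\cong\operatorname*{colim}_n\ell^n\pi_{i+n}W,$$
*with transition maps induced by $b$. If $i\geq 2$, or if $i=1$ and $W$ is a loop functor, the map from the term $n=0$ is induced by $W\to\Omega^\infty B(\Sigma^\infty W)$.*

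*Proof.* Write $Y=\Sigma^\infty W$ and $G=G(Y)$.

Fix $i$ and choose $j\ge0$ with $i+j\ge3$. Apply $h_{i+j}$ to (5). The transition maps in (5) are natural transformations of functors on $\mathcal C$, so they commute with $h_{i+j}$. By (3), the arrow $h_i(G)$ is therefore a sequential colimit of arrows isomorphic to
$$Z^kh_{i+k}(W),\qquad k\ge j.$$
These arrows are injective along one cofinal subsequence and surjective along another. So $h_i(G)$ is bijective. Thus $G$ is $\infty$-contracted, and so is $B(Y)$ by Lemma 3.1.

For the formula, fix $i$. For $m\le n$ and $i+n\ge2$ put
$$H_{m,n}=\ell^mZ^{n-m}\pi_{i+n}W.$$
The map $b$ and the projection $Z\to\ell$ make this a diagram over a cofinal part of the poset used in Lemma 3.1.

Consider the composite
$$Z^n\pi_{i+n}W\to\pi_iU^nY\to\pi_iY_{m,n}$$
of stabilization and $q^{\otimes m}$. It kills all classes that come from $Z_+$ or $Z_-$ in one of the first $m$ variables. So it factors through the quotient $H_{m,n}$, and we obtain a map of diagrams $H_{m,n}\to\pi_iY_{m,n}$.

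Fix $m$ and take the colimit over $n$. Since $\ell$ commutes with colimits, (6) identifies the result with
$$\ell^m\pi_{i+m}G\to\pi_iT^mG.$$
This map is bijective by Lemma 2.1. Hence the two diagrams have the same colimit. Restricting to the diagonal gives the formula. The last assertion follows from the construction of the map of diagrams. ∎

## 4. Proofs of Theorems A, B and C

**Proof of Theorem A.** Using the unstable pair $(\Omega X,b_X)$ from (2), define
$$\Phi X=\Sigma\,B(\Sigma^\infty\Omega X).$$
Let $\eta$ be adjoint to the structure map $\Sigma^\infty\Omega X\to B(\Sigma^\infty\Omega X)=\Omega\Phi X$.

*Part 1.* Let $X=\Omega^\infty E$. The functor $\Omega^\infty$ commutes with the action of $\mathcal M$ and with cotensors by pointed spaces. The stable map $\beta$ was defined using the desuspension of $\sigma$. So $(\Omega X,b_X)$ is naturally $\Omega^\infty$ of the pair $\Omega(E,\beta)$. Lemma 3.2 gives
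$$\Phi\Omega^\infty E\simeq\Sigma B(\Omega(E,\beta))\simeq E[\infty].$$
The triangle identity identifies $\eta$ with $\Omega\Omega^\infty d$.

*Part 2.* Clearly $\Phi(*)=0$. Filtered colimits of spaces commute with finite limits, so (5) shows that $X\mapsto G(\Sigma^\infty\Omega X)$ preserves pullbacks. Given a pullback square of functors $X$, form the total cofibre of the corresponding square of pairs $\Sigma^\infty\Omega X$. The exact functor $G$ kills it, so $B$ kills it by Lemma 3.1. Hence $\Phi$ sends the square to a pullback.

*Part 3.* Such a map induces a bijection on the colimits (6) for $W=\Omega X$, by cofinality. Apply Lemma 3.1. ∎

**Proof of Theorem B.** For space-valued $X$, apply Proposition 3.3 to $(\Omega X,b_X)$, using (3). This shows that $\Phi X$ is $\infty$-contracted and proves formula (1). For $i\ge2$, the map from the term $m=0$ is the comparison map.

For spectrum-valued $E$, apply this to $\Omega^\infty\Sigma^jE$ with $i+j\ge2$, and use Theorem A(1). This gives the same conclusions for every $i$.

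It remains to prove the universal property. Let $W=\operatorname{cofib}(d_E)$. It is a sequential colimit of finite extensions of the functors $T^nCE$. Since $E[\infty]$ is $\infty$-contracted,
$$T^\infty T^nCE\simeq T^nC\,E[\infty]=0.$$
Hence $T^\infty W=0$.

Let $f\colon W\to\Sigma^jF$ be any map, with $j\in\mathbb Z$. By naturality, $d_{\Sigma^jF}\circ f$ factors through $T^\infty W=0$. The map $d_{\Sigma^jF}$ is an equivalence by Lemma 2.1, so $f$ is null. Thus $\operatorname{map}(W,F)=0$, as required. ∎

**Proof of Theorem C.** Assume (a). Then Theorem B applies. Moreover, $\beta$ induces isomorphisms $\pi_{n-1}X\to\ell\pi_nX$ for $n>r$. So for $i\ge r$ all transition maps in (1) are bijective, which gives (b).

Conversely, assume (b). By naturality and (3), the map $d$ or $\eta$ identifies $h_n(X)$ with $h_n(\Phi X)$ for $n>r$. This gives (a).

Now let $X$ be space-valued and satisfy these conditions. The map $\eta$ induces the asserted equivalence on connective covers. Suppose that $F$ is $\infty$-contracted and $\Omega\tau_{\ge r}X\simeq\Omega\Omega^\infty\tau_{\ge r}F$. Applying $\Phi$ and using Theorem A gives
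$$\Omega\Phi X\simeq\Omega F[\infty]\simeq\Omega F.$$
Hence $\Phi X\simeq F$.

Finally, suppose that $W=\tau_{\ge r}X$ has a unital multiplication. Then $ZW$ is simply connected and also has one. Multiplying constant loops with based loops gives an equivalence
$$ZW\times\Omega ZW\xrightarrow{\simeq}\operatorname{Map}_*(S^1_+,ZW),$$
as one checks on homotopy groups. Compose the adjoint of $a$ with the projection to the second factor. This gives $b'\colon W\to\Omega ZW$.

On homotopy groups, this projection kills constant loops and is the identity on based loops. Precomposition with $S^{j-1}\wedge\sigma$ has the same two properties. So $b'$ induces $\beta$.

By Proposition 3.3, the functor $F=B(\Sigma^\infty W,b')$ is $\infty$-contracted, and $W\to\Omega^\infty F$ is bijective on $\pi_i$ for $i\ge r$. Therefore $W\simeq\Omega^\infty\tau_{\ge r}F$. The uniqueness just proved gives $F\simeq\Phi X$. ∎

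## 5. Sharpness

Let $k=\mathbb F_2$, and let $D(k)$ be its derived $\infty$-category. Tensor products of vector spaces and complexes in the next lemma and proof are over $k$.

**Lemma 5.1.** *Suppose that, for some $A$, the functor $M\mapsto E(A[M])$ lifts to a symmetric monoidal functor $\Lambda\colon\mathcal M\to D(k)$. Suppose also that $s\colon k=E(A)\to TE(A)$ is nonzero and is not an equivalence. Then $E[\infty]$ is not $\infty$-contracted.*

*Proof.* Extend $\Lambda$ to a colimit-preserving symmetric monoidal functor on $\mathcal O$. The underlying spectrum of $\Lambda(O)$ is $(OE)(A)$, because both sides preserve colimits in $O$ and agree on $\mathcal M$. Hence
$$(CE[\infty])(A)\simeq\Lambda(C)\otimes\operatorname*{colim}_n\Lambda(T)^{\otimes n}.$$
The first factor is nonzero because $s$ is not an equivalence. The second is nonzero because a nonzero map out of $k$ is split injective. ∎

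**Proof of Theorem D.** Theorem B gives (b)⇒(a).

For the converse we construct two connective functors $E_1$ and $E_2$ whose deloopings are not $\infty$-contracted. Every $h_n(E_1)$ will be injective and every $h_n(E_2)$ surjective. This suffices, since the source and target of $h_n(\Sigma^rE_i)$ vanish for $n<r$. If $J$ is bounded above, then $\Sigma^rE_1$ contradicts (a) for large $r$. If $I$ is bounded above, use $\Sigma^rE_2$.

Let $F(A)=HH(A\otimes_{\mathbb Z}k/k)$ be the Hochschild homology of the $k$-linear category obtained by reducing all morphism groups modulo 2. It is connective. The Künneth equivalence gives
$$F(A[M])\simeq F(A)\otimes HH(k[M]).$$
We have
$$HH_*(k[t])=k[t]\oplus k[t]\,dt,\qquad HH_*(k[t,t^{-1}])=k[t,t^{-1}]\oplus k[t,t^{-1}]\,dt,$$
and $\beta(1)=dt/t$. It follows that $F$ is $\infty$-contracted.

Let $A_0$ be the category of finite-dimensional $k$-vector spaces. Then $F(A_0[M])\simeq HH(k[M])$ is symmetric monoidal in $M$.

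*The injective example.* Put $E_1=F\otimes F$. Write $V=\pi_*F(A)$, so that
$$Z\pi_*F(A)=V\oplus N_+\oplus N_-\oplus\beta V.$$
Then $Z\pi_*E_1(A)$ is the tensor square of this sum. The group $P\pi_*E_1(A)$ maps isomorphically onto the summand
$$(V\oplus N_+)^{\otimes2}+(V\oplus N_-)^{\otimes2}.$$
The circle acts diagonally, so $\beta(x\otimes y)=\beta x\otimes y+x\otimes\beta y$. Projecting to $V\otimes\beta V$ now shows that every $h_n(E_1)$ is naturally split injective.

At $A_0$, the map $h_0(E_1)$ is not surjective, since it misses $t\otimes t^{-1}$.

*The surjective example.* For a ring $S$, let $\rho(S)$ be its quotient by the two-sided ideal generated by $2$ and all $u-1$ with $u\in S^\times$. Inner automorphisms act trivially on $\rho(S)$. Therefore
$$\Gamma(A)=\bigoplus_{[Q]}\rho(\operatorname{End}_AQ),$$
summed over the isomorphism classes of objects, is a functor to $k$-vector spaces. Isomorphic additive functors induce the same map on $\Gamma$.

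Evaluation at $t=1$ shows that $A$ and $A[t,t^{-1}]$ have the same isomorphism classes, and that $\rho(S[t,t^{-1}])=\rho(S)$. Thus $\Gamma\to Z\Gamma$ is an isomorphism.

Put $E_2=F\otimes\Gamma$. Then $Z\pi_*E_2=(Z\pi_*F)\otimes\Gamma$. Since every $h_n(F)$ is surjective, so is every $h_n(E_2)$.

The units of $k[M]$ are the elements of $M^\times$. Elementary matrices show that $\rho$ vanishes on matrix rings of size at least 2. Hence
$$\Gamma(A_0[M])=k[M/M^\times],$$
which is symmetric monoidal in $M$. At $A_0$, the map $h_0(E_2)$ is not injective, since it kills $1\otimes(t-1)\in\pi_0E_2(A_0[t])$.

*Conclusion.* In both examples, $M\mapsto E_i(A_0[M])$ is symmetric monoidal. By Lemma 2.1, $s$ is not an equivalence at $A_0$.

The trivial monoid is terminal in $\mathcal M$. Applying $M\to0$ in the second tensor factor gives a map $E_i(A_0[M])\to F(A_0[M])$, natural in $M$, which is an equivalence for $M=0$. Since $s$ is nonzero for $F$, it is nonzero for $E_i$. Lemma 5.1 applies. ∎

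Note that $E_1$ satisfies the retraction condition of [LS]. So that condition is neither necessary nor sufficient for $E[\infty]$ to be $\infty$-contracted.

**Example 5.2 (the new hypotheses are strictly weaker).** The map $P\Gamma\to Z\Gamma$ is not injective. Let $K$ be connective $K$-theory, for which $h_n$ is bijective for $n\ge2$ [LS, §2], and let $H\Gamma$ be the Eilenberg–Mac Lane functor.

The functor $K\oplus H\Gamma$ satisfies the conditions of Theorem C with $r=1$, but it has no retraction in degree 0. The functor
$$E=K\oplus\bigoplus_{j\ge0}\Sigma^{3j}H\Gamma$$
satisfies the hypothesis of Theorem B, because $h_n(E)$ is bijective for positive $n\equiv2\pmod3$. No connective cover of $E$ satisfies either hypothesis of [LS]. By Theorem A, both functors have delooping $K[\infty]$.

**Example 5.3 (one loop is needed in Theorem C).** This example is on $\mathcal C=\mathcal M$. I do not claim one on additive categories.

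For $w=1,2$, let $J_w$ send $M$ to the groupoid $BM^\times$, and send a 2-morphism $m$ to $wm$. Put $F_w=C_*(J_w;\mathbb Q)$. This functor is $\infty$-contracted: we have $Z_\pm F_w=F_w$, and $\beta$ is $w$ times the cross product with $[S^1]$.

Addition is a natural map $J_1\times J_1\to J_2$. It gives pairings
$$\Omega^\infty\Sigma^jF_1\times\Omega^\infty\Sigma^jF_1\to\Omega^\infty\Sigma^{2j}F_2.$$
Let $X_j$ be the fibre. The pairing is zero on homotopy groups, so the five lemma shows that $h_n(X_j)$ is bijective for $n\ge3$. The same holds for $X=\prod_{j\ge3}X_j$.

The space $X_j(0)$ is the fibre of the cup product $K(\mathbb Q,j)^2\to K(\mathbb Q,2j)$. It has a nonzero Whitehead product on $\pi_j$. Hence no connective cover of $X(0)$ is an H-space.

## 6. The Nil-spectrum

Let $\mathcal C$ be the $(2,1)$-category of additive categories with an automorphism. The objects of $\mathrm{Nil}(A,\alpha)$ are the pairs $(Q,f\colon\alpha Q\to Q)$ such that $f\circ\alpha(f)\circ\dots\circ\alpha^{n}(f)=0$ for some $n$. A sequence is exact if it is split exact in $A$. By definition,
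$$\mathbf K^\infty_{\mathrm{Nil}}=(K\circ\mathrm{Nil})[\infty].$$
The proof of Lemma 2.2 applies unchanged to this functor.

We use three facts about Schlichting's functor $\mathbb K$ [S1, S2].

- It is invariant under idempotent completion, and the natural map $K\to\mathbb K$ is bijective on $\pi_i$ for $i\ge1$.
- It gives a fibre sequence for every sequence of Frobenius pairs whose derived categories form an exact sequence up to direct summands.
- On additive categories it is $\infty$-contracted. This is the fundamental theorem. It follows from [LS, Remark 4.5] and the comparison with the Pedersen–Weibel spectrum in [S1]; see also [KK].

The argument follows the classical localization method [Gr]. Versions for stable $\infty$-categories of nilpotent endomorphisms appear in [LT, §4] and [KK].

**Proof of Theorem E.** Let $R\subset R'$ be the twisted polynomial and Laurent categories. They have the objects of $A$, and
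$$R(S,Q)=\bigoplus_{j\ge0}A(S,\alpha^jQ),\qquad R'(S,Q)=\bigoplus_{j\in\mathbb Z}A(S,\alpha^jQ).$$
The composite of $f$ in degree $j$ with a subsequent morphism $g$ is $\alpha^j(g)f$. Let $x_Q\in R(\alpha Q,Q)$ be the identity of $\alpha Q$, placed in degree 1.

Send $(Q,f)$ to the two-term complex $x_Q-f\colon\alpha Q\to Q$ over $R$. It becomes contractible over $R'$, because $x_Q^{-1}f$ is nilpotent. Totalization gives a natural sequence with a natural nullhomotopy
$$\mathbb K(\mathrm{Nil}(A,\alpha))\to\mathbb K(R)\to\mathbb K(R').\tag{7}$$

We claim that (7) is a fibre sequence. Granting this, note that forming $R$ and $R'$ commutes with $A\mapsto A[M]$. So the last two terms of (7) are $\infty$-contracted functors of $(A,\alpha)$, and hence so is the first. Theorem A and Lemma 2.1 then give
$$(K\circ\mathrm{Nil})[\infty]\xrightarrow{\simeq}(\mathbb K\circ\mathrm{Nil})[\infty]\xleftarrow{\simeq}\mathbb K\circ\mathrm{Nil},$$
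which is the theorem.

To prove the claim we may assume that $A$ is idempotent complete. Indeed, adding objects with zero endomorphism shows that $\mathrm{Nil}(\operatorname{Idem}A,\alpha)$ is the idempotent completion of $\mathrm{Nil}(A,\alpha)$. The idempotent completions of $R$ and $R'$ do not change. Write $\mathcal N=\mathrm{Nil}(A,\alpha)$.

*Step 1: $D^b(\mathcal N)\to\operatorname{Perf}(R)$ is fully faithful.* A right $R$-module is a right $A$-module $V$ together with natural maps $V(S)\to V(\alpha S)$. Let $V(Q,f)$ be $A(-,Q)$ with the maps $v\mapsto f\alpha(v)$.

By the Yoneda lemma, this embeds $\mathcal N$ fully faithfully in the category of $R$-modules. An extension of two such modules splits over $A$, and its structure map is triangular, hence nilpotent. So the image is closed under extensions, and the induced exact structure is the given one.

Division by the monic polynomial $x_Q-f$ gives a projective resolution
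$$0\to R(-,\alpha Q)\xrightarrow{x_Q-f}R(-,Q)\to V(Q,f)\to0.$$
Thus the embedding induces the functor used in (7), and $\operatorname{Ext}^j_R$ vanishes on $\mathcal N$ for $j\ge2$. The groups $\operatorname{Hom}$ and $\operatorname{Ext}^1$ agree in $\mathcal N$ and in $R$-modules. It remains to show that the Yoneda groups $\operatorname{Ext}^j_{\mathcal N}$ vanish for $j\ge2$.

A class in $\operatorname{Ext}^2_{\mathcal N}(N,N')$ is the product of an extension $0\to N_2\to N_1\to N\to0$ in $\mathcal N$ with some $\xi\in\operatorname{Ext}^1(N_2,N')$. Since $\operatorname{Ext}^2_R(N,N')=0$, the class $\xi$ comes from
$$\operatorname{Ext}_R^1(N_1,N')=\operatorname{Ext}^1_{\mathcal N}(N_1,N').$$
So the product vanishes in $\mathcal N$. Higher Yoneda classes are products involving classes of degree 2, so they vanish too.

*Step 2: localization.* As an $R$-module, $R'(-,Q)$ is the colimit of
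$$R(-,Q)\xrightarrow{x}R(-,\alpha^{-1}Q)\xrightarrow{x}R(-,\alpha^{-2}Q)\to\cdots.$$
It is therefore flat, and extending its scalars to $R'$ returns $R'(-,Q)$. So $D(R)\to D(R')$ is a localization.

Its kernel is generated by the cones of the maps $R(-,Q)\to R'(-,Q)$. By the displayed colimit, it is also generated by the compact objects $\operatorname{cone}(x_Q)=V(Q,0)$. Let $\mathcal T$ be the thick subcategory they generate. By the Neeman–Thomason theorem [Ne, Theorem 2.1], the sequence
$$\mathcal T\to\operatorname{Perf}(R)\to\operatorname{Perf}(R')$$
is exact up to direct summands.

The image of $D^b(\mathcal N)$ lies in the kernel $\mathcal T$ and contains its generators. By Step 1, $D^b(\mathcal N)\to\mathcal T$ is an equivalence up to direct summands. Schlichting's localization theorem now shows that (7) is a fibre sequence. ∎

## References

- [AI] T. Annala, R. Iwasa, *Motivic spectra and universality of K-theory*, arXiv:2204.03434.
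- [Ba] H. Bass, *Algebraic K-theory*, Benjamin, 1968.
- [BEKW] U. Bunke, A. Engel, D. Kasprowski, C. Winges, *Homotopy theory with marked additive categories*, Theory Appl. Categ. 35 (2020).
- [BM] A. Blumberg, M. Mandell, *Localization theorems in topological Hochschild homology and topological cyclic homology*, arXiv:0802.3938.
- [Bo] A. K. Bousfield, *On the telescopic homotopy theory of spaces*, Trans. Amer. Math. Soc. 353 (2001).
- [Ci] D.-C. Cisinski, *Descente par éclatements en K-théorie invariante par homotopie*, arXiv:1003.1487.
- [CK] D.-C. Cisinski, A. Khan, *$\mathbf A^1$-homotopy invariance in spectral algebraic geometry*, arXiv:1705.03340.
- [Gr] D. Grayson, *The K-theory of semilinear endomorphisms*, J. Algebra 113 (1988).
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [KK] D. Kirstein, C. Kremer, *A twisted Bass–Heller–Swan decomposition for localising invariants*, arXiv:2410.22877.
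- [Ku] N. Kuhn, *Morava K-theories and infinite loop spaces*, in Lecture Notes in Math. 1370, Springer, 1989.
- [LS] W. Lück, W. Steimle, *Non-connective K- and Nil-spectra of additive categories*, arXiv:1303.1272.
- [LT] M. Land, G. Tamme, *On the K-theory of pushouts*, arXiv:2304.12812.
- [Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).
- [Ro] M. Robalo, *Noncommutative motives II: K-theory and noncommutative motives*, arXiv:1306.3795.
- [S1] M. Schlichting, *Delooping the K-theory of exact categories*, Topology 43 (2004).
- [S2] M. Schlichting, *Negative K-theory of derived categories*, Math. Z. 253 (2006).
- [TT] R. Thomason, T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, in The Grothendieck Festschrift III, Birkhäuser, 1990.
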